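\documentclass[a4paper]{article}
\usepackage{amsmath,amssymb,amsfonts}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{example}[theorem]{Example}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\newenvironment{proof}[1][Proof]{\noindent\textbf{#1.} }{\ \rule{0.5em}{0.5em}\medskip}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ker}{Ker}
\newcommand{\sIn}{\underline{\mathfrak{In}}^{-1}}

\begin{document}

\title{On Rings with No Indigent Modules}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Aydo\u{g}du and L\'{o}pez--Permouth call a module $M$ indigent if the injective modules are the only modules $N$ for which every homomorphism $N\to M$ extends to the injective hull of $N$. Indigent modules exist over right Noetherian rings, and it has been an open problem since 2011 whether they exist over every ring. We show that they do not. We prove in ZFC that a ring which is countable, right hereditary, right coherent of cardinality less than $\aleph_\omega$, or commutative von Neumann regular has an indigent right module if and only if it is right Noetherian. We prove the same characterization for all rings under a set--theoretic hypothesis which holds in the constructible universe and, more generally, whenever $0^{\sharp}$ does not exist. The same methods give a parallel characterization of pure semisimple rings.
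\end{abstract}

\section{Introduction}

All rings considered here are associative and have an identity, and a module is a unital right module unless we say otherwise.\medskip

Every module is injective relative to the semisimple modules. Alahmadi, Alkan and L\'{o}pez--Permouth \cite{AAL} call a module \emph{poor} if it is injective relative to no others. Er, L\'{o}pez--Permouth and S\"{o}kmez \cite{Er} proved that every ring has a poor module. This fact is the starting point for the study of rings with \emph{no right middle class}, over which each module is injective or poor (see \cite{Er}, \cite{LS} and \cite{AS}).\medskip

Aydo\u{g}du and L\'{o}pez--Permouth \cite{AL} proposed a second way of measuring injectivity. A module $M$ is \emph{$N$--subinjective} if every homomorphism $N\to M$ extends to every module containing $N$. It is enough that each such homomorphism factor through an injective module. The class $\sIn(M)$ of all $N$ for which $M$ is $N$--subinjective is the \emph{subinjectivity domain} of $M$. It contains the injective modules, and $M$ is called \emph{indigent} if it contains nothing else. Rings over which every module is injective or indigent were studied in \cite{ABE}.

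The first question of this theory, whether every ring has an indigent module, was left open in \cite{AL}. The answer is positive for right Noetherian rings (see \cite{Du}). The general problem is recorded as open in \cite{Du} and, more recently, in \cite{Bu}. We answer it in the negative. Our first theorem uses no axioms beyond ZFC.\medskip

\noindent\textbf{Theorem 1} Let $R$ be a ring satisfying one of the following conditions:

$(i)$ $R$ is countable,

$(ii)$ $R$ is right hereditary,

$(iii)$ $R$ is right coherent and, for some $n<\omega$, every right ideal is generated by at most $\aleph_n$ elements,

$(iv)$ $R$ is commutative and von Neumann regular.

\noindent Then $R$ has an indigent right module if and only if $R$ is right Noetherian.\medskip

The second theorem places no restriction on the ring. It uses Todor\v{c}evi\'{c}'s square principle $\square(\kappa)$, through the hypothesis\medskip

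\textbf{(S)} $\square(\kappa)$ holds for arbitrarily large regular cardinals $\kappa$.\medskip

\noindent This hypothesis is true if $V=L$, and it can fail only if $0^{\sharp}$ exists (Lemma \ref{square}).\medskip

\noindent\textbf{Theorem 2} Assume (S). An arbitrary ring has an indigent right module if and only if it is right Noetherian.\medskip

Thus ZFC, if consistent, cannot prove that there is a ring with an indigent right module which is not right Noetherian. We do not know whether (S) can be omitted from Theorem 2 (see Remark \ref{limit}).

Both constructions also apply to the pure--subinjectivity domains of \cite{LMTU}. Call $M$ \emph{ps--poor} if the pure--injective modules are the only modules $N$ for which every homomorphism $N\to M$ extends to all pure extensions of $N$.\medskip

\noindent\textbf{Theorem 3} Suppose that $R$ is countable or that (S) holds. Then $R$ has a ps--poor right module if and only if $R$ is right pure semisimple.\medskip

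Given a module $M$, we have to find a noninjective module in $\sIn(M)$. We obtain it as the kernel of an epimorphism from a very large injective module onto a module which does not depend on $M$. Section 2 describes this target and gives a criterion for extending homomorphisms defined on the kernel. In Section 3 we find the epimorphism by counting, and prove Theorem 1. In Section 4 we obtain it from a tree with an ascent path, and prove Theorem 2. The last section deals with purity.

Some of the ideas have a history. Gluing copies of a module along the branches of a tree, and then counting, is familiar from Shelah's black box and from tree modules (see \cite{EM}, \cite{GT} and \cite{Sa}). Directed unions of injective modules were used to characterize Noetherian rings in \cite{GIT}. Other questions on testing a class of modules by a set of data have been treated under $V=L$ or the nonexistence of $0^{\sharp}$ in \cite{ST} and \cite{CS}. The trees needed in Section 4 are supplied by a theorem of Lambie-Hanson and L\"{u}cke \cite{LL}.\medskip

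We write $E(N)$ for the injective hull of $N$, and $N\leq_e K$ if $N$ is an essential submodule of $K$. A system of $R$--linear equations with constants in a module is \emph{finitely solvable} if each finite subsystem has a solution there. We use the following facts from \cite[Theorem V.1.2]{EM}. In a pure--injective module every finitely solvable system is solvable. Conversely, a module is pure--injective if this holds for the systems with at most $|R|+\aleph_0$ equations. Our general references are \cite{JL} and \cite{Pr} for purity, and \cite{Jech} for set theory.

\section{Reduced Products of Injective Modules}

We begin with the known half of Theorems 1 and 2, and include its short proof.

\begin{proposition}
\label{noeth}\cite{Du} Every right Noetherian ring has an indigent right module.
\end{proposition}

\begin{proof}
Let $M=\prod_U \Hom_{\mathbb{Z}}(U,\mathbb{Q}/\mathbb{Z})$, where $U$ runs over a representative set of finitely presented left modules, and let $N\in\sIn(M)$. By adjunction, $N\otimes U\to E(N)\otimes U$ is monic for every $U$. Hence $N$ is pure in $E(N)$, and so $\mathrm{Ext}^1_R(R/I,N)=0$ for every finitely generated right ideal $I$. By Baer's criterion, $N$ is injective.
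\end{proof}

All the extensions of homomorphisms in this paper come from the next observation.

\begin{lemma}
\label{ext}Let $A\leq Y$ be modules and $\pi:Y\to Y/A$ the natural map. Let $p:E\to Y/A$ be a homomorphism with kernel $N$, and let $h:N\to M$ be a homomorphism. If there is a homomorphism $j:Y\to E$ with $pj=\pi$ and $hj(A)=0$, then $h$ extends to $E$.
\end{lemma}

\begin{proof}
From $pj=\pi$ we get $E=N+j(Y)$ and $N\cap j(Y)=j(A)$. Thus $n+j(y)\mapsto h(n)$ is a well defined homomorphism $E\to M$.
\end{proof}

Let $\theta$ be an infinite regular cardinal and $(D_i)_{i<\theta}$ a family of modules. From now on we put
\[
P=\prod_{i<\theta}D_i,\qquad A=\{x\in P: x_i=0\text{ for all sufficiently large }i\},\qquad L=P/A,
\]
and $\pi:P\to L$ denotes the natural map. The submodule $A$ is pure in $P$, since it is a directed union of direct summands. A \emph{$\theta$--chain} in $R$ is a strictly increasing chain $(I_i)_{i<\theta}$ of right ideals. The following is the usual argument from the Bass--Papp theorem.

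\begin{lemma}
\label{chain}If $(I_i)_{i<\theta}$ is a $\theta$--chain and $D_i=E(R/I_i)$, then $A$ is not injective.
\end{lemma}

\begin{proof}
Let $I=\bigcup_i I_i$ and $x=(1+I_i)_{i<\theta}\in P$. Then $xI\subseteq A$. If $A$ were injective, there would be $y\in A$ with $ya=xa$ for all $a\in I$. Choose $i$ with $y_i=0$, and $a\in I\setminus I_i$. The $i$--th coordinate of $ya$ is zero and that of $xa$ is not, a contradiction.
\end{proof}

For $\theta=\omega$, the first two parts of the next lemma are classical (see \cite[Chapter 7]{JL}).

\begin{lemma}
\label{compact}Suppose that every $D_i$ is pure--injective.

$(i)$ Every finitely solvable system of at most $\theta$ equations with constants in $L$ is solvable in $L$.

$(ii)$ If $|R|\leq\theta$, then $L$ is pure--injective.

$(iii)$ If every $D_i$ is injective, $R$ is right coherent, and every right ideal is generated by at most $\theta$ elements, then $L$ is injective.
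\end{lemma}

\begin{proof}
$(i)$ List the equations as $e_\xi$ $(\xi<\theta)$ and lift their constants to $P$. Taking $i$--th coordinates gives equations $e_\xi(i)$ over $D_i$. Each finite subsystem is solvable in $L$, and hence in $D_i$ for all large $i$. For $\xi<\theta$, the set $\{\zeta:\zeta\leq\xi\}$ has fewer than $\theta$ finite subsets. By regularity there is $\beta(\xi)<\theta$ such that $\{e_\zeta(i):\zeta\leq\xi\}$ is finitely solvable in $D_i$ for all $i\geq\beta(\xi)$.

Therefore, for each $i$, the system $\{e_\xi(i):\beta(\xi)\leq i\}$ is finitely solvable, and so it has a solution in $D_i$. Give the value $0$ to the unknowns which do not occur in it. These solutions are the coordinates of elements of $P$ which satisfy $e_\xi$ at every coordinate $i\geq\beta(\xi)$. Their images in $L$ solve the given system.

$(ii)$ This follows from $(i)$.

$(iii)$ Let $J=\sum_{\xi<\theta}a_\xi R$ be a right ideal and $f:J\to L$ a homomorphism. A finitely generated right ideal $J_0\leq J$ is finitely presented. Since $A$ is pure in $P$, the restriction of $f$ to $J_0$ lifts to $P$. The lifting extends to $R$, because $P$ is injective. Hence the system $xa_\xi=f(a_\xi)$ $(\xi<\theta)$ is finitely solvable in $L$. By $(i)$ it is solvable, and Baer's criterion applies.
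\end{proof}

\section{Rings with No Indigent Modules}

In this section we work in ZFC. The first lemma glues many copies of $P$ along a tree and colors them with two colors. The coloring is chosen so that every homomorphism into a given module $M$ fails to distinguish some two differently colored copies of $A$.

\begin{lemma}
\label{glue}Let $(D_i)_{i<\theta}$ and $M$ be any modules. There are a module $W$, homomorphisms $j_\eta:P\to W$ $(\eta\in\Omega)$ and a function $c:\Omega\to\{0,1\}$ with the following properties, where
\[
X=\sum_{\eta\in\Omega}j_\eta(P),\qquad B=\sum_{\eta\in\Omega}j_\eta(A),\qquad X_F=\sum_{\eta\in F}j_\eta(P)\quad(F\subseteq\Omega\text{ finite}).
\]

$(i)$ Each $X_F$ is a direct product of copies of the modules $D_i$.

$(ii)$ There is a homomorphism $p_0:X\to L$ with $p_0j_\eta=c(\eta)\pi$ for all $\eta$. For each finite $F$ there is a homomorphism $g_F:W\to P$ such that $\pi g_F$ and $p_0$ agree on $X_F$.

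$(iii)$ For every homomorphism $f:B\to M$ there are $\eta,\eta'\in\Omega$ such that $c(\eta)=1$, $c(\eta')=0$ and $f(j_\eta-j_{\eta'})(A)=0$.
\end{lemma}

\begin{proof}
Choose a strong limit cardinal $\mu>\theta+|P|+|M|$ of cofinality $\theta$. Let $\Omega$ be the set of all functions $\theta\to\mu$, and for $i<\theta$ let $T_i$ be the set of all functions $i\to\mu$. Every member of $T_i$ is bounded below $\mu$, so $|T_i|\leq\mu$. On the other hand, $|\Omega|=\mu^{\mathrm{cf}\,\mu}=2^\mu$ (see \cite[Chapter 5]{Jech}).

Put $W=\prod_{i<\theta}D_i^{T_i}$. For $\eta\in\Omega$, $x\in P$ and $t\in T_i$, define
\[
j_\eta(x)_i(t)=\begin{cases}x_i&\text{if }t=\eta|i,\\ 0&\text{otherwise.}\end{cases}
\]
Then $X_F$ consists of all $w\in W$ such that, for every $i$, the function $w_i$ vanishes outside $\{\eta|i:\eta\in F\}$. This proves $(i)$.

Next we show that $(ii)$ holds for every choice of $c$. Define
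\[
g_F(w)_i=\sum_{\eta\in F}c(\eta)\,w_i(\eta|i)\qquad(w\in W,\ i<\theta).
\]
For large $i$ the restrictions $\eta|i$ $(\eta\in F)$ are pairwise distinct. Consequently
\[
\pi g_F\Big(\sum_{\eta\in F}j_\eta(x_\eta)\Big)=\sum_{\eta\in F}c(\eta)\pi(x_\eta)\qquad(x_\eta\in P).
\]
Thus $\pi g_F$ and $\pi g_{F'}$ agree on $X_F$ whenever $F\subseteq F'$. Together these maps define $p_0$ on the directed union $X=\bigcup_FX_F$.

It remains to choose $c$. If $x\in A$ vanishes at all coordinates from $i$ on, then $j_\eta(x)$ depends only on $x$ and $\eta|i$. Hence $|B|\leq\mu$, and there are at most $2^\mu$ homomorphisms $f:B\to M$. Each of them gives an equivalence relation on $\Omega$, in which $\eta\sim_f\eta'$ means that $fj_\eta$ and $fj_{\eta'}$ agree on $A$. This relation has at most $|M|^{|A|}<\mu$ classes. So fewer than $\mu$ functions $\Omega\to\{0,1\}$ are constant on all of its classes.

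Letting $f$ vary, we exclude at most $2^\mu$ of the $2^{2^\mu}$ functions $\Omega\to\{0,1\}$. Any function $c$ which remains satisfies $(iii)$.
\end{proof}

\begin{proposition}
\label{criterion}Let every $D_i$ be injective. Suppose that $P$ has a submodule $Y$ such that $A\leq_eY$ and $C=Y/A$ is a nonzero pure--injective direct summand of $L$. Then $R$ has no indigent right module.
\end{proposition}

\begin{proof}
Let $M$ be any module, and use the notation of Lemma \ref{glue}. By part $(i)$ of that lemma, $X$ is a directed union of injective submodules. Hence $X$ is pure in $E(X)$. Let $q:L\to C$ be a projection. As $C$ is pure--injective, $qp_0$ extends to a homomorphism $E(X)\to C$.

Put $X'=\sum_{\eta\in\Omega}j_\eta(Y)$. Let $E$ be an injective hull of $X'$ inside $E(X)$, and let $p:E\to C$ be the restriction of the extension just chosen. Since $p_0(X')\subseteq C$, the maps $p$ and $p_0$ agree on $X'$. In particular, $N=\Ker p$ contains $B$.\medskip

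\noindent\textbf{Claim 1:} $N\in\sIn(M)$.

Let $h:N\to M$ be a homomorphism. Choose $\eta$ and $\eta'$ as in Lemma \ref{glue}$(iii)$ for the restriction of $h$ to $B$, and let $j:Y\to E$ be the restriction of $j_\eta-j_{\eta'}$. Then $pj=\pi|_Y$ and $hj(A)=0$. By Lemma \ref{ext}, $h$ extends to the injective module $E$. The case $h=0$ also shows that $p$ is onto.\medskip

\noindent\textbf{Claim 2:} $N$ is not injective.

Otherwise $E=N\oplus K$, where $p$ maps $K$ isomorphically onto $C\neq0$. Since $X'\leq_eE$, there is a nonzero $w\in K\cap X'$. Choose a finite set $F$ with $w\in X_F$. On $wR$ we have $\pi g_F=p$, and this map is monic with image in $C$. Therefore $g_F(wR)$ is a nonzero submodule of $\pi^{-1}(C)=Y$ which meets $A$ trivially. This contradicts $A\leq_eY$.\medskip

The two claims show that $M$ is not indigent.
\end{proof}

\begin{theorem}
\label{zfc}A ring $R$ has no indigent right module in each of the following cases, where $\theta$ denotes an infinite regular cardinal:

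$(a)$ $R$ has a $\theta$--chain and $|R|\leq\theta$.

$(b)$ $R$ is right coherent and has a $\theta$--chain but no $\theta^+$--chain.

$(c)$ $R$ is right hereditary and not right Noetherian.

$(d)$ $R$ has a maximal right ideal $I$ which is not finitely generated and for which $R/I$ is injective.
\end{theorem}

\begin{proof}
In the first three cases take a $\theta$--chain $(I_i)_{i<\theta}$, with $\theta=\omega$ in case $(c)$, and put $D_i=E(R/I_i)$. We claim that $L$ is pure--injective. In case $(a)$ this is Lemma \ref{compact}$(ii)$. In case $(b)$ every right ideal is generated by at most $\theta$ elements, since otherwise we could construct a $\theta^+$--chain by recursion. So Lemma \ref{compact}$(iii)$ applies. In case $(c)$ the factor $L$ of the injective module $P$ is injective.

Let $Y$ be an injective hull of $A$ in $P$. Then $Y\neq A$ by Lemma \ref{chain}. Since $Y$ is a direct summand of $P$, the module $Y/A$ is a direct summand of $L$, and so it is pure--injective. Now Proposition \ref{criterion} applies.

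In case $(d)$, well--order a generating set of $I$ of least cardinality $\nu$ in type $\nu$. Its proper initial segments generate proper submodules of $I$. Hence $I$ is the union of a $\theta$--chain $(I_i)_{i<\theta}$, where $\theta=\mathrm{cf}\,\nu$. Put $D_i=E(R/I_i)$, $x=(1+I_i)_{i<\theta}$ and $Y=A+xR$. Then $Y/A\cong R/I$ is injective, and so it is a direct summand of $L$.

Suppose that a nonzero submodule of $Y$ meets $A$ trivially. It is then mapped isomorphically onto the simple module $Y/A$, so it contains an element $y$ with $\pi(y)=\pi(x)$ and $yI=0$. But $y_i=1+I_i$ for large $i$, and $I$ does not annihilate this element. Thus $A\leq_eY$, and Proposition \ref{criterion} applies again.
\end{proof}

\begin{proof}[Proof of Theorem 1]
By Proposition \ref{noeth}, we may assume that $R$ is not right Noetherian. Then $R$ has an $\omega$--chain. Cases $(i)$ and $(ii)$ follow from parts $(a)$ and $(c)$ of Theorem \ref{zfc}.

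In case $(iii)$ there is no $\aleph_{n+1}$--chain, because the union of such a chain is not generated by $\aleph_n$ elements. So there is a largest $m\leq n$ for which $R$ has an $\aleph_m$--chain, and part $(b)$ applies.

In case $(iv)$, Cohen's theorem gives a prime ideal $I$ which is not finitely generated. Over a commutative von Neumann regular ring, prime ideals are maximal and simple modules are injective. Hence part $(d)$ applies.
\end{proof}

\begin{example}
None of the following rings has an indigent module:

$(1)$ the countable domain $\mathbb{Z}+x\mathbb{Q}[x]$,

$(2)$ the free algebra $F\langle x,y\rangle$ over a field $F$, which is hereditary,

$(3)$ the polynomial ring $F[x_1,x_2,\ldots]$, which is coherent and has only countably generated ideals,

$(4)$ any direct product of infinitely many fields.
\end{example}

The existence of indigent modules is not left--right symmetric, even among the triangular rings studied in \cite{AS}.

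\begin{example}
The ring
\[
R=\left(\begin{array}{cc}\mathbb{Q}(t)&0\\ \mathbb{Q}(t)&\mathbb{Q}\end{array}\right)
\]
has no right middle class and has an indigent right module, but it has no indigent left module.
\end{example}

\begin{proof}
The first assertion is \cite[Corollary 2.6(i)]{AS}. The second holds because $R_R$ has length three. Every $\mathbb{Q}$--subspace of the lower left corner is a left ideal, so $R$ is not left Noetherian. As $R$ is countable, the left--hand version of Theorem 1 gives the third assertion.
\end{proof}

\section{Arbitrary Rings}

In Section 3, the pure--injectivity of $C$ was used to extend $p_0$ to an injective module. This is not available over an arbitrary ring. We now construct the injective module and the epimorphism together.

Let $\kappa$ be an uncountable regular cardinal and $T$ a tree of height $\kappa$, with levels $T_\alpha$. For $t\in T_\beta$ and $\alpha\leq\beta$, write $t|\alpha$ for the node of $T_\alpha$ below $t$. An \emph{$\omega$--ascent path} through $T$ is a family of nodes $b_\alpha(n)\in T_\alpha$ $(\alpha<\kappa,\ n<\omega)$ such that, whenever $\alpha<\beta<\kappa$,
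\begin{equation}
b_\beta(n)|\alpha=b_\alpha(n)\quad\text{for all but finitely many }n.\label{ascent}
\end{equation}
We write $(T_\kappa)$ for the statement that some tree of height $\kappa$ has an $\omega$--ascent path and no chain of cardinality $\kappa$. The next lemma collects the results from set theory that we need.

\begin{lemma}
\label{square}$(i)$ \cite[Theorem 1.1]{LL} If $\kappa$ is regular and uncountable and $\square(\kappa)$ holds, then there is a $\kappa$--Aronszajn tree with an $\omega$--ascent path. In particular, $(T_\kappa)$ holds.

$(ii)$ If $0^{\sharp}$ does not exist, then (S) holds.
\end{lemma}

\begin{proof}
Only $(ii)$ needs comment. Let $\mu$ be a singular cardinal. The constructible universe satisfies Jensen's principle $\square_\mu$ by \cite{Jen}, and it computes $\mu^+$ correctly by Jensen's covering theorem (see \cite[Chapter 18]{Jech}). Hence $\square_\mu$ is true, and every $\square_\mu$--sequence is a $\square(\mu^+)$--sequence.
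\end{proof}

In the next proposition $\theta=\omega$ and all the $D_i$ are equal to one module $D$. Thus $P=D^\omega$ and $A=D^{(\omega)}$.

\begin{proposition}
\label{tree}Let $D$ and $M$ be modules, and let
\[
\kappa>\aleph_0+|R|+|P|+|\Hom_R(D,M)|^{\aleph_0}
\]
be a regular cardinal satisfying $(T_\kappa)$. Then there is a pure epimorphism $p:E\to L$ with the following properties:

$(i)$ $E$ is injective if $D$ is injective, and pure--injective if $D$ is pure--injective.

$(ii)$ If $p$ splits, then $A$ is a direct summand of $P$.

$(iii)$ Every homomorphism $\Ker p\to M$ extends to $E$.
\end{proposition}

\begin{proof}
Fix a tree $T$ and an ascent path $(b_\alpha(n))$ as in $(T_\kappa)$. Let $E_\alpha=D^{\omega\times T_\alpha}$ be the module of all functions $\omega\times T_\alpha\to D$. For $\alpha\leq\beta$ define $\iota_{\beta\alpha}:E_\alpha\to E_\beta$ by
\[
(\iota_{\beta\alpha}u)(n,t)=u(n,t|\alpha).
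\]
Let $E$ be the direct limit of this system, with canonical maps $\varepsilon_\alpha:E_\alpha\to E$. Define
\[
g_\alpha:E_\alpha\to P,\qquad g_\alpha(u)=\big(u(n,b_\alpha(n))\big)_{n<\omega}.
\]
By (\ref{ascent}), $\pi g_\beta\iota_{\beta\alpha}=\pi g_\alpha$. So there is a homomorphism $p:E\to L$ with $p\varepsilon_\alpha=\pi g_\alpha$ for all $\alpha$. Each $g_\alpha$ is a split epimorphism, so the pure epimorphism $\pi$ factors through $p$. Hence $p$ is a pure epimorphism.\medskip

$(i)$ Since $\kappa$ is regular and $\kappa>|R|+\aleph_0$, every homomorphism into $E$ from a module of cardinality less than $\kappa$ factors through some $\varepsilon_\alpha$. Suppose that $D$ is injective. Then so is each $E_\alpha$. Applying the preceding remark to the right ideals of $R$, we see that $E$ satisfies Baer's criterion.

Suppose that $D$ is pure--injective, and take a finitely solvable system over $E$ with at most $|R|+\aleph_0$ equations. Lift its constants to some $E_\alpha$. It has fewer than $\kappa$ finite subsystems, so they all become solvable in a single $E_\beta$. As $E_\beta$ is pure--injective, the whole system is solvable in $E_\beta$, and hence in $E$.\medskip

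$(ii)$ Let $s:L\to E$ be a section of $p$. Since $|L|<\kappa$, we can write $s=\varepsilon_\alpha s'$ for some $\alpha$ and some $s':L\to E_\alpha$. Then $\pi g_\alpha s'=ps$ is the identity of $L$, so $\pi$ splits.\medskip

$(iii)$ Put $N=\Ker p$. For $n<\omega$, $t\in T_\alpha$ and $d\in D$, consider the function in $E_\alpha$ with value $d$ at $(n,t)$ and value $0$ elsewhere. Let $e_{n,t}(d)$ be its image in $E$. The image of this function under $g_\alpha$ has finite support. Thus $e_{n,t}$ is a homomorphism $D\to N$.

Let $h:N\to M$ be given. Assign to each node $t\in T$ the \emph{color}
\[
(he_{n,t})_{n<\omega}\in\Hom_R(D,M)^\omega .
\]
There are fewer than $\kappa$ colors. A color class which is a chain has fewer than $\kappa$ elements, and so it lies below some level of $T$. From every other color class choose two incomparable nodes. By regularity, there is $\alpha<\kappa$ such that all the chosen nodes, and all the classes which are chains, lie strictly below level $\alpha$.

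Fix $n<\omega$. The class of $b_\alpha(n)$ meets level $\alpha$, so it is not a chain. The two nodes chosen from it are incomparable, so they are not both below $b_\alpha(n)$. We have therefore found a node $s_n$, of level less than $\alpha$, such that
\begin{equation}
s_n\not\leq b_\alpha(n)\qquad\text{and}\qquad he_{n,s_n}=he_{n,b_\alpha(n)}.\label{twin}
\end{equation}

For $x\in P$ define $u_x\in E_\alpha$ by
\[
u_x(n,t)=\big([t=b_\alpha(n)]-[s_n\leq t]\big)\,x_n,
\]
where a bracket stands for $1$ if the statement in it is true and for $0$ otherwise. Let $j:P\to E$ be the homomorphism $j(x)=\varepsilon_\alpha(u_x)$. The first part of (\ref{twin}) gives $g_\alpha(u_x)=x$, and so $pj=\pi$. If $x\in A$, then $j(x)$ is the finite sum
\[
j(x)=\sum_{n}\big(e_{n,b_\alpha(n)}(x_n)-e_{n,s_n}(x_n)\big).
\]
The second part of (\ref{twin}) now gives $hj(A)=0$. By Lemma \ref{ext}, $h$ extends to $E$.
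\end{proof}

\begin{proof}[Proof of Theorem 2]
One direction is Proposition \ref{noeth}. For the other, let $(I_n)_{n<\omega}$ be an $\omega$--chain in $R$ and put $D=\prod_nE(R/I_n)$. The module $A=D^{(\omega)}$ has $\bigoplus_nE(R/I_n)$ as a direct summand. By Lemma \ref{chain}, $A$ is not injective, and so it is not a direct summand of $P$.

Let $M$ be any module. By (S) and Lemma \ref{square}$(i)$, there is a cardinal $\kappa$ to which Proposition \ref{tree} applies. Let $p:E\to L$ be the resulting epimorphism and $N=\Ker p$. Parts $(i)$ and $(iii)$ show that $N\in\sIn(M)$. By part $(ii)$, $p$ does not split, so $N$ is not injective. Hence $M$ is not indigent.
\end{proof}

\begin{corollary}
Let $R$ be a ring which is not right Noetherian. Suppose that $R$ is as in Theorem 1 or that (S) holds.

$(i)$ For every cardinal $\lambda$ there is a noninjective module $N$ such that every homomorphism from $N$ to a module of cardinality at most $\lambda$ extends to $E(N)$.

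$(ii)$ The subinjectivity domains form a proper class: no set of modules represents all of them.
\end{corollary}

\begin{proof}
Let $\mathcal{S}$ be any set of modules. The subinjectivity domain of their product is $\bigcap_{M\in\mathcal{S}}\sIn(M)$. The product is not indigent, so this intersection contains a noninjective module $N$. Taking for $\mathcal{S}$ a representative set of modules of cardinality at most $\lambda$ gives $(i)$. For $(ii)$, note that $N\notin\sIn(N)$, because the identity of $N$ does not extend to $E(N)$. So $\sIn(N)$ is not the domain of any member of $\mathcal{S}$.
\end{proof}

\begin{remark}
\label{limit}The proof of Theorem 2 uses only that $(T_\kappa)$ holds for arbitrarily large $\kappa$. This fails if there is a strongly compact cardinal. Indeed, every sufficiently large regular $\kappa$ then carries a uniform countably complete ultrafilter. Given an ascent path, for each $\alpha$ there is $n_\alpha$ such that $b_\alpha(n_\alpha)\leq b_\beta(n_\alpha)$ for almost all $\beta$. The nodes $b_\alpha(n)$ with $n_\alpha=n$ form a chain, and for some $n$ it has cardinality $\kappa$. So a proof of Theorem 2 in ZFC, if there is one, needs a different construction. Theorem 1 is unaffected by this.
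\end{remark}

\section{Pure--Subinjectivity}

Following \cite{LMTU}, $M$ is \emph{$N$--pure--subinjective} if every homomorphism $N\to M$ extends to every pure extension of $N$. This holds if each such homomorphism factors through a pure--injective module. Recall that $R$ is \emph{right pure semisimple} if all right $R$--modules are pure--injective.

We use two standard facts. First, if $D^{(\omega)}$ is pure--injective, then every pure submodule of $D$ is a direct summand \cite[Chapter 8]{JL}. Second, regard $Z\otimes-$ as a functor on the finitely presented left modules. If $H$ is the pure--injective hull of $Z$, then $Z\otimes-$ is an essential subfunctor of $H\otimes-$ \cite[Section 12.1]{Pr}.\medskip

\begin{proof}[Proof of Theorem 3]
Over a right pure semisimple ring every module is ps--poor. Suppose that some module is not pure--injective, and let $D$ be its pure--injective hull. Take $\theta=\omega$ and $D_i=D$ for all $i$. By the first fact above, $A=D^{(\omega)}$ is not pure--injective. Fix a module $M$. It suffices to find a pure--injective module $E$ and a submodule $N$, not itself pure--injective, such that every homomorphism $N\to M$ extends to $E$.

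Assume (S). Take $p:E\to L$ from Proposition \ref{tree} and put $N=\Ker p$. Then $N$ is pure in $E$. If $N$ were pure--injective, $p$ would split, and $A$ would be a direct summand of the pure--injective module $P$. So $N$ is as required.

Now let $R$ be countable. Let $Y$ be a pure--injective hull of $A$, chosen as a direct summand of $P$. By Lemma \ref{compact}$(ii)$, $C=Y/A$ is a nonzero pure--injective direct summand of $L$. With the notation of Lemma \ref{glue}, put $X'=\sum_\eta j_\eta(Y)$ and let $E$ be the pure--injective hull of $X'$. The restriction $X'\to C$ of $p_0$ extends to a homomorphism $p:E\to C$. Let $N=\Ker p$.

Exactly as in Claim 1 of Proposition \ref{criterion}, for every $h:N\to M$ there is $j:Y\to E$ with $pj=\pi|_Y$ and $hj(A)=0$. Thus $h$ extends to $E$. Moreover, the pure epimorphism $\pi|_Y$ factors through $p$, so $p$ is onto and $N$ is pure in $E$.

Suppose that $N$ is pure--injective. Then $E=N\oplus K$, where $p$ maps $K$ isomorphically onto $C$. By the second fact, there are a finitely presented left module $U$ and a nonzero element
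\[
z\in(K\otimes U)\cap(X'\otimes U)\subseteq E\otimes U.
\]
Choose a finite set $F$ such that $z$ comes from $\big(\sum_{\eta\in F}j_\eta(Y)\big)\otimes U$. Let $g:X'\to P$ be the restriction of $g_F$, and put $y=(g\otimes U)(z)$. On $\sum_{\eta\in F}j_\eta(Y)$, the map $g$ takes values in $Y$ and satisfies $\pi g=p$. Hence $y\in Y\otimes U$ and $(\pi\otimes U)(y)=(p\otimes U)(z)\neq0$.

Let $\varphi:U\to U'$ be a homomorphism of finitely presented left modules such that $(Y\otimes\varphi)(y)\in A\otimes U'$. Then $(E\otimes\varphi)(z)$ lies in $K\otimes U'$ and is annihilated by $p\otimes U'$, so it is zero. Since $X'$ is pure in $E$, we get $(X'\otimes\varphi)(z)=0$. Applying $g\otimes U'$, and using that $Y$ is a direct summand of $P$, we obtain $(Y\otimes\varphi)(y)=0$.

Thus $y$ generates a nonzero subfunctor of $Y\otimes-$ which meets $A\otimes-$ trivially. This contradicts the second fact, because $Y$ is the pure--injective hull of $A$. Therefore $N$ is not pure--injective.
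\end{proof}

Since $\mathbb{Z}$ is countable and not pure semisimple, the following consequence holds in ZFC.

\begin{corollary}
There is no ps--poor abelian group. That is, for every abelian group $M$ there is an abelian group $N$ which is not algebraically compact, although every homomorphism $N\to M$ factors through an algebraically compact group.
\end{corollary}

\end{document}
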